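# Gap-Free Harvesting across the Pass Band of Long Harmonically Driven Granular Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a precompressed granular chain that is driven harmonically at both ends and carries a piezoelectric sensor with a resistive load at its center. Experiments and computations on a 21-bead chain have shown that nonlinearity widens the individual resonances of this harvester. We prove that in long, weakly damped chains the widened resonances cover the pass band. Outside arbitrarily small neighborhoods of a locally finite set of frequencies, every driving frequency supports a periodic state whose power approaches the full resonant value. The drive needed is of order $N^{-1/2}$ for $N$ beads, and this order is sharp. The result follows from a closed-form response law for the coupled electromechanical model, with error bounds uniform in the chain length. The law also shows that resonances below $1/\sqrt6$ of the cutoff bend toward higher frequencies. Stability of the states is not addressed.

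## I. Introduction

A row of elastic spheres under static load transmits sound in a finite band of frequencies. The Hertzian contact law makes this transmission depend on amplitude, which has made granular chains a standard setting for nonlinear lattice dynamics [1,2].

Their time-periodic response has been examined from several sides. Small dark breathers of the undriven lattice were constructed by James [3], and damped-driven ones were observed in [4]. Lydon et al. [5] measured and computed the bending of the resonances of finite chains. Resonances of uncompressed chains were studied in [6], and transmission thresholds of lattices with purely nonlinear coupling in [7]. On the rigorous side, Deift, Kriecherbauer and Venakides [8] constructed periodic states of a driven semi-infinite lattice, where waves do not return to the source. Cenedese and Haller [9] gave conditions under which a nondegenerate conservative orbit survives weak forcing and damping, for a fixed number of degrees of freedom.

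Chong et al. [10] proposed to use the many bent resonances of a chain for energy harvesting. For 21 beads they found that one resonance widens from 0.05 kHz to 0.3 kHz, within a pass band of 7.765 kHz, and they noted similar behavior at the other peaks. They also derived a nonlinear Schrödinger (NLS) estimate of the voltage, which applies near the cutoff and along one curve in the plane of drive frequency and amplitude. Their work leaves open whether the widened peaks can join into one band, which drive this takes, and how much power is then available. We know of no later result that settles these questions.

This article answers them for long chains, using the electromechanical model of [10] with arbitrary sensor stiffness, coupling and load. We obtain the harvested power in closed form throughout the pass band, for drives up to $o(N^{-1/3})$. We then prove that the gaps between resonances close once an explicit phase $\Phi\propto Na^2$ is large, where $a$ is the drive amplitude.

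Two ideas come from optics. The response law has the form known for a Fabry–Perot cavity filled with a Kerr medium [11]. Prescribing the output and solving for the input is the approach of [12]. What is new here is the derivation and proof for the granular harvester. This includes the coefficients, the mean pressure generated by the waves, and the higher harmonics, which propagate when the drive lies below half the cutoff.

Section II introduces the model and its linear response, and Sec. III states the results. Section IV derives the coupled-wave approximation with error bounds. Section V constructs the states, and Sec. VI concludes.

## II. Theoretical Setup

The chain has $N=2L-1$ beads. As in [10], the central bead consists of two halves joined by a piezoelectric disc, and the actuators move out of phase. We consider motions that are mirror symmetric about the center, so one half of the chain suffices.

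Let $x_0$ be the displacement of the half bead, $x_1,\dots,x_{L-1}$ those of the beads counted outward, and $x_L$ that of the actuator. All are measured toward the center. The unit of length is the static overlap $\delta_0$. The unit of time is $t_0=\sqrt{M/K_2}$, where $M$ is the bead mass and $K_2$ is the linear contact stiffness. The equations of motion are

$$
\begin{aligned}
\ddot x_n+\varepsilon\dot x_n&=f_n-f_{n-1},\qquad 1\le n\le L-1,\\
\tfrac12(\ddot x_0+\varepsilon\dot x_0)&=f_0-2Kx_0-v,\\
\dot v+\lambda v&=2\mu K\dot x_0,
\end{aligned}\tag{1}
$$

with

$$
f_n=F(x_{n+1}-x_n),\qquad F(y)=\tfrac23\big([1+y]_+^{3/2}-1\big),\qquad x_L=a\cos\omega t .
$$

Here $v=d_{33}K_aV/(K_2\delta_0)$ is the scaled voltage, and

$$
\varepsilon=\frac{t_0}{\tau},\qquad K=\frac{K_a}{K_2},\qquad \mu=\frac{k_e^2}{1-k_e^2},\qquad \lambda=\frac{t_0}{RC_p(1-k_e^2)} .
$$

The parameters $K_a$, $C_p$, $d_{33}$ and $k_e$ are the stiffness, capacitance, piezoelectric constant and coupling factor of the disc. The load is $R$ and the damping time is $\tau$. In the arXiv version of [10], the coupling term of the circuit equation is printed with the opposite sign. We use the sign that follows from the Lagrangian given there, which makes the load dissipative.

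A *state* is a $2\pi/\omega$-periodic solution of (1). Its mean harvested power $\langle V^2\rangle/R$, in units of $K_2\delta_0^2/t_0$, is

$$
P=\frac{\lambda}{\mu K}\langle v^2\rangle ,
$$

where the brackets denote the time average. We write $f_n(t)=\sum_j f_{j,n}e^{ij\omega t}$ and use the submultiplicative norm

$$
\|f\|=\sum_{j\in\mathbb Z}\ \max_{0\le n<L}|f_{j,n}| .
$$

For small forces the contact law has the analytic inverse

$$
F^{-1}(f)=(1+\tfrac32f)^{2/3}-1=f+\mathcal N(f),\qquad \mathcal N(f)=-\tfrac14f^2+\tfrac16f^3+O(f^4).\tag{2}
$$

### A. Linear Regime

The pass band is $0<\omega<2$, and we write $\omega=2\sin(k/2)$ with $0<k<\pi$. At frequency $\nu>0$ the disc and its circuit have the dynamic stiffness

$$
S(\nu)=2K\Big(1+\frac{i\mu\nu}{\lambda+i\nu}\Big),\qquad \operatorname{Im}S(\nu)=\frac{2K\mu\lambda\nu}{\lambda^2+\nu^2}>0 .
$$

The reflection coefficient of the sensor and the one-way attenuation are

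$$
r=\frac{S(\omega)-i\sin k}{S(\omega)+i\sin k},\qquad \gamma=\frac{\varepsilon L}{2\cos(k/2)} .\tag{3}
$$

Note that $0<|r|<1$. A round trip along the half chain is described by

$$
\rho=|r|e^{-2\gamma},\qquad \Theta=2kL-\arg r,\qquad \mathcal F=\frac{4\rho}{(1-\rho)^2} .
$$

For bounded $\varepsilon L$, the calculation of Sec. IV with $\mathcal N=0$ gives the power of the linearized chain:

$$
P_{\rm lin}=\frac{P_{\rm res}\,[1+O(1/L)]}{1+\mathcal F\sin^2(\Theta/2)},\qquad
P_{\rm res}=\frac{a^2\omega^2\cos(k/2)\,(1-|r|^2)\,e^{-2\gamma}}{(1-\rho)^2}.\tag{4}
$$

The phase $\Theta$ advances by $2\pi$ over a frequency interval of length $O(1/L)$. Hence (4) is a comb of peaks under the smooth envelope $P_{\rm res}(\omega)$. Between the peaks the power falls to $P_{\rm res}/(1+\mathcal F)$, and its local average is $P_{\rm res}(1-\rho)/(1+\rho)$. For $\mathcal F\ge1$, only the fraction $(2/\pi)\arcsin\mathcal F^{-1/2}$ of frequencies delivers half of $P_{\rm res}$ or more.

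## III. Main Results

A few frequencies must be set aside. Let $J$ be the largest integer with $J\omega<2$, and put $k_j=2\arcsin(j\omega/2)$ for $1\le j\le J$. A *wave* is a pair $\alpha=(j,\sigma)$ with $1\le|j|\le J$ and $\sigma=\pm$. Its frequency is $\nu_\alpha=j\omega$, its wavenumber is $\kappa_\alpha=\sigma k_{|j|}$, and its *conjugate* is $(-j,-\sigma)$.

We call $\omega\in(0,2)$ *exceptional* in either of two cases:

- $2/\omega$ is an integer.
- Four waves that do not form two conjugate pairs satisfy $\sum\nu_\alpha=0$ and $\sum\kappa_\alpha\in2\pi\mathbb Z$.

By Lemma 1 below, each interval $[\omega_1,2)$ with $\omega_1>0$ contains finitely many exceptional frequencies. In $(1,2)$ the only one is $\sqrt2$.

From now on we fix $K,\mu,\lambda>0$, a number $\Gamma\ge0$, and a compact set $\mathcal K\subset(0,2)$ with no exceptional frequencies. We assume

$$
\omega\in\mathcal K,\qquad 0\le\varepsilon L\le\Gamma .
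$$

The second condition says that a wave survives its passage along the chain. All constants, including those in $O(\cdot)$, depend only on $K,\mu,\lambda,\Gamma$ and $\mathcal K$. In particular, they do not depend on $L$.

A state is *weakly nonlinear* if $\|f\|+L\|f\|^3+1/L\le\delta_1$, where $\delta_1>0$ is the constant of Proposition 3. Define

$$
\delta=a+La^3+\frac1L,\qquad
\Phi=La^2\,(3\omega^2-2)\tan\frac k2\;\frac{1-e^{-2\gamma}}{\gamma}\;\frac{1+|r|\rho}{32(1-\rho)^2},\tag{5}
$$

where $(1-e^{-2\gamma})/\gamma$ equals $2$ at $\gamma=0$. Finally, let

$$
H(X)=X\Big[1+\mathcal F\sin^2\frac{\Theta+\Phi X}{2}\Big].
$$

**Theorem 1 (response law).** There are constants $\delta_*,C>0$ such that the following holds for $a>0$ and $\delta\le\delta_*$.

(a) Every weakly nonlinear state has $\|f\|\le Ca$, and its relative power $X=P/P_{\rm res}$ satisfies

$$
X\Big[1+\mathcal F\sin^2\frac{\Theta+\Phi X+O(\delta La^2)}{2}\Big]=1+O(\delta).\tag{6}
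$$

In particular, $P\le(1+C\delta)P_{\rm res}$.

(b) Let $0\le X_1<X_2\le2$. Suppose that $H(X_1)-1$ and $H(X_2)-1$ have opposite signs and exceed $C\delta(1+La^2)$ in absolute value. Then there is a weakly nonlinear state with
$$X_1-C\delta\le P/P_{\rm res}\le X_2+C\delta .$$

When $La^2$ is bounded, all these errors are $O(L^{-1/2})$. The response is then given by the scalar equation $H(X)=1$, for every drive in this range. The root-mean-square voltage follows from $\langle v^2\rangle=\mu KP/\lambda$.

**Theorem 2 (gap-free harvesting).** Suppose also that $\sqrt{2/3}\notin\mathcal K$. There are constants $\delta_*,C>0$ such that, for $a>0$ and $\delta\le\delta_*$, every $\omega\in\mathcal K$ supports a weakly nonlinear state with

$$
1-\frac{2\pi}{|\Phi|}-C\delta\ \le\ \frac{P}{P_{\rm res}}\ \le\ 1+C\delta .\tag{7}
$$

We note four consequences.

*The comb is replaced by its envelope.* Let $L\to\infty$ with $L^{-1/2}\ll a\ll L^{-1/3}$. Then $|\Phi|\to\infty$ and $\delta\to0$, so the best weakly nonlinear state has $P/P_{\rm res}\to1$ uniformly on $\mathcal K$. The set $\mathcal K$ may omit an arbitrarily small measure of the pass band. Compared with the linear chain, the power gains the factor $(1+\rho)/(1-\rho)$ on average, and the square of this factor midway between linear resonances.

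*The threshold is sharp.* If $La^2\to0$, then (6) reduces to the comb (4). Now fix $La^2$ and $\varepsilon L$, and let $L$ be large. By (7), half of $P_{\rm res}$ is available at every frequency of a compact set on which $|\Phi|>4\pi$.

Conversely, suppose $\mathcal F\ge1$ and $H(X)=1$ with $X\ge\frac12$. Then $X\le1$, and $\Theta+\Phi X$ lies within $2\arcsin\mathcal F^{-1/2}$ of $2\pi\mathbb Z$. This confines $\Theta$ to an arc of length $|\Phi|/2+4\arcsin\mathcal F^{-1/2}$. By Theorem 1(a), the half-power band of the weakly nonlinear states therefore still has gaps wherever

$$
|\Phi|<4\pi-8\arcsin\mathcal F^{-1/2}.
$$

So the constant $4\pi$ is optimal in the limit of sharp resonances.

*The direction of bending changes.* A resonance peak lies at $\Theta+\Phi\in2\pi\mathbb Z$, and $\Phi$ has the sign of $3\omega^2-2$. Peaks above $1/\sqrt6$ of the cutoff move to lower frequencies, and peaks below it move to higher frequencies. For the cutoff of [10], the change occurs at 3.17 kHz. The downward bending reported there for all ten peaks thus does not extend to the low-frequency peaks of long chains.

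*Only the modulus of $r$ needs tuning.* The bounds (7) do not involve $\Theta$. For $\gamma>0$, the envelope is largest at $|r|=e^{-2\gamma}$, where it equals $a^2\omega^2\cos(k/2)/(2\sinh2\gamma)$.

## IV. Coupled-Wave Approximation

### A. Equations for the harmonics

Averaging (1) in time shows that all contacts carry the same mean force $f_{0,n}=p$, and that $\langle x_0\rangle=p/(2K)$. Let $\mathcal N_{j,n}$ be the Fourier coefficients of $\mathcal N(f_n)$. The mean strains sum to $-\langle x_0\rangle$, so

$$
\Big(L+\frac1{2K}\Big)p=-\sum_{n=0}^{L-1}\mathcal N_{0,n}.\tag{8}
$$

For $j\ge1$, put $\Omega_j^2=j^2\omega^2-i\varepsilon j\omega$. Define $f_{j,-1}$ and $f_{j,L}$ so that $-\Omega_j^2x_{j,n}=f_{j,n}-f_{j,n-1}$ also holds at $n=0$ and $n=L$. Then (1) becomes

$$
f_{j,n+1}-2f_{j,n}+f_{j,n-1}=-\Omega_j^2\,(f_{j,n}+\mathcal N_{j,n}),\qquad 0\le n<L,\tag{9}
$$

with the boundary conditions

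$$
f_{j,-1}=f_{j,0}+\Omega_j^2x_{j,0},\qquad f_{j,0}=\big(S(j\omega)-\tfrac12\Omega_j^2\big)x_{j,0},\tag{10}
$$

$$
f_{j,L}=f_{j,L-1}-\Omega_j^2x_{j,L},\qquad x_{j,L}=0\ \text{ for } j\ge2 .\tag{11}
$$

The power is

$$
P=4\sum_{j\ge1}j\omega\,\operatorname{Im}S(j\omega)\,|x_{j,0}|^2 .\tag{12}
$$

We leave $x_{1,L}$ free. Every solution of (8)–(11) with small norm then gives, after a shift of time, a state with drive amplitude $2|x_{1,L}|$.

**Lemma 1.** No three waves satisfy $\sum\nu_\alpha=0$ and $\sum\kappa_\alpha\in2\pi\mathbb Z$. Each interval $2/(J+1)<\omega<2/J$ contains finitely many exceptional frequencies, and for $J=1$ the only one is $\sqrt2$.

*Proof.* For three such waves, one of the numbers $|\nu_\alpha|=2|\sin(\kappa_\alpha/2)|$ would be the sum of the other two. This contradicts the inequality $|\sin(s+s')|<|\sin s|+|\sin s'|$, which holds when both sines on the right are nonzero.

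For four waves $(j_i,\sigma_i)$ with $\sum j_i=0$, the function $\exp(i\sum\kappa_\alpha)-1$ is algebraic in $\omega$. It has finitely many zeros unless it vanishes identically. In that case $\sum\sigma_i\arcsin(|j_i|\omega/2)$ is constant. Its Taylor series at $\omega=0$ then gives $\sum\sigma_i|j_i|^{2s+1}=0$ for all integers $s\ge0$. Hence the signs $\sigma_i$ cancel for each value of $|j_i|$, and the waves form two pairs with equal $|j|$ and opposite $\sigma$.

If one of these pairs is not conjugate, then $\sum j_i=0$ forces the four waves to be $(\pm j,\pm)$. These also split into two conjugate pairs. Since there are finitely many quadruples, finiteness follows.

For $J=1$, the sum of the wavenumbers is $0$, $\pm2k$ or $\pm4k$. The value $0$ gives conjugate pairs, and $2k\notin2\pi\mathbb Z$. Finally, $4k\in2\pi\mathbb Z$ means $\omega=\sqrt2$. ∎

By compactness of $\mathcal K$, all denominators arising from these non-resonance conditions are bounded away from zero. So are $\sin k_j$ for $j\le J$ and $(J+1)\omega-2$.

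### B. Evanescent harmonics

**Lemma 2.** There is $z_0<1$ such that, for $L$ large and $j>J$, Eqs. (9)–(11) with given $\mathcal N_{j,n}$ have a unique solution. It satisfies

$$
f_{j,n}=\sum_{l=0}^{L-1}g_{j,n-l}\,\mathcal N_{j,l}+O\big(d_n\max_l|\mathcal N_{j,l}|\big),\qquad d_n=z_0^n+z_0^{L-1-n},
$$

uniformly in $j$. The kernel obeys $|g_{j,n}|\le Cz_0^{|n|}$ and

$$
\sum_{n\in\mathbb Z}g_{j,n}e^{-iqn}=-\frac{\Omega_j^2}{\Omega_j^2-4\sin^2(q/2)} .
$$

*Proof.* The real part of $\Omega_j^2$ exceeds $4$ by a fixed margin. Hence $z+1/z=2-\Omega_j^2$ has a root with $|z|\le z_0<1$. The kernel of (9) on $\mathbb Z$ is $g_{j,n}=-z^{|n|}(1-z)/(1+z)$, and it has the stated properties.

Let $h_n$ denote the convolution in the lemma. The general solution of (9) is $h_n+c_1z^n+c_2z^{L-1-n}$. With $s=(1/z-z)/2$, the boundary conditions read

$$
c_1=z\,\frac{S(j\omega)-s}{S(j\omega)+s}\,\big(h_0+c_2z^{L-1}\big),\qquad c_2=z\,\big(h_{L-1}+c_1z^{L-1}\big).
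$$

The fraction is bounded for large $j$, because $S$ is bounded and $|s|\to\infty$. For the remaining $j$ we have $\operatorname{Im}s=O(\varepsilon)$, while $\operatorname{Im}S(j\omega)$ is bounded below. So the fraction is bounded for these $j$ as well. For large $L$ the two equations have a unique solution, with $c_1,c_2=O(\max_l|\mathcal N_{j,l}|)$. ∎

### C. Propagating harmonics

For $1\le|j|\le J$ and $0\le n\le L$, define wave amplitudes by

$$
f_{j,n}=\sum_{\alpha=(j,\pm)}w_{\alpha,n},\qquad f_{j,n-1}=\sum_{\alpha=(j,\pm)}e^{-i\kappa_\alpha}w_{\alpha,n}.
$$

Conjugate waves have complex conjugate amplitudes. Equation (9) is equivalent to

$$
w_{\alpha,n+1}=e^{i\kappa_\alpha}\big[w_{\alpha,n}+it_\alpha\mathcal N_{j,n}+\varepsilon_\alpha(f_{j,n}+\mathcal N_{j,n})\big],\tag{13}
$$

where $t_\alpha=\tan(\kappa_\alpha/2)$ and $\varepsilon_\alpha=\varepsilon\nu_\alpha/(2\sin\kappa_\alpha)$. We abbreviate $w^\pm_n=w_{(1,\pm),n}$. The amplitude of the wave incident on the sensor is $A=w_0^+$.

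**Proposition 3.** There are constants $\delta_1,C_1>0$ with the following property. Let $f$ solve (8)–(11), put $m=\|f\|$, and suppose that $\delta_m:=m+Lm^3+1/L\le\delta_1$. Then $m\le C_1|A|$. Moreover, there is a real number $\vartheta$, depending continuously on $f$, such that

$$
\omega^2|x_{1,L}|^2=e^{2\gamma}(1-\rho)^2|A|^2\Big[1+\mathcal F\sin^2\frac{\Theta+\vartheta}2\Big]\big(1+O(\delta_m)\big),\tag{14}
$$

$$
\vartheta=L|A|^2\Big[\tan\frac k2\;\frac{3\omega^2-2}{4\omega^2}\;\frac{(e^{2\gamma}-1)(1+|r|\rho)}{2\gamma}+O(\delta_m)\Big],\tag{15}
$$

$$
P=4\cos(k/2)\,(1-|r|^2)\,|A|^2\big(1+O(\delta_m)\big).\tag{16}
$$

*Proof.* We have $\|\mathcal N(f)\|=O(m^2)$. By (8) and Lemma 2, the mean force and the evanescent harmonics have total norm $O(m^2)$. By (9) and (10), every $w_{\alpha,n}$ is $O(m)$.

*Step 1: quadratic terms.* At each site, introduce new amplitudes $b_\alpha$ through

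$$
w_\alpha=b_\alpha+\sum_{\nu_\beta+\nu_\eta=\nu_\alpha}h_\alpha^{\beta\eta}b_\beta b_\eta,\qquad
h_\alpha^{\beta\eta}=-\frac{i\,t_\alpha e^{i\kappa_\alpha}}{4\,\big(e^{i(\kappa_\beta+\kappa_\eta)}-e^{i\kappa_\alpha}\big)} .
$$

All sums are over ordered tuples of waves. The denominators are nonzero by Lemma 1, and the change of variables is invertible for small $m$. Put

$$
Q_{j,n}=\mathcal N_{j,n}+\tfrac14\sum_{\nu_\beta+\nu_\eta=j\omega}b_{\beta,n}b_{\eta,n},\qquad
\Delta_{\alpha,n}=b_{\alpha,n+1}-e^{i\kappa_\alpha}b_{\alpha,n}.
$$

By (2), $\|Q\|=O(m^3)$. Substitution in (13) gives

$$
\Delta_{\alpha,n}=e^{i\kappa_\alpha}\big[it_\alpha Q_{j,n}+\varepsilon_\alpha(f_{j,n}+\mathcal N_{j,n})\big]+O\big(m\max_\beta|\Delta_{\beta,n}|\big).
$$

Absorbing the last term shows that $\Delta_{\alpha,n}=O(m^3+\varepsilon m)$. Hence

$$
b_{\alpha,n+1}=e^{i\kappa_\alpha}\big[b_{\alpha,n}+it_\alpha Q_{j,n}+\varepsilon_\alpha(b_{(j,+),n}+b_{(j,-),n})\big]+O(m^4+\varepsilon m^2).\tag{17}
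$$

*Step 2: cubic terms.* Define the real numbers

$$
T_{\beta\eta}=\frac{(\nu_\beta+\nu_\eta)^2}{(\nu_\beta+\nu_\eta)^2-4\sin^2\frac{\kappa_\beta+\kappa_\eta}2},
$$

with $T_{\beta\eta}=0$ when $\nu_\beta+\nu_\eta=0$. We claim that, for $j\ne0$,

$$
f_{j,n}=\sum_{\nu_\alpha=j\omega}b_{\alpha,n}+\tfrac14\sum_{\nu_\beta+\nu_\eta=j\omega}T_{\beta\eta}\,b_{\beta,n}b_{\eta,n}+e_{j,n},\tag{18}
$$

where $\sum_j|e_{j,n}|=O(m^3+\varepsilon m^2+m^2d_n)$.

For $|j|\le J$ this holds with $e_{j,n}=0$, because $h_{(j,+)}^{\beta\eta}+h_{(j,-)}^{\beta\eta}=T_{\beta\eta}/4$. For $|j|>J$, insert $\mathcal N_j=Q_j-\frac14\sum b_\beta b_\eta$ in Lemma 2. The bound on $\Delta$ gives

$$
b_{\beta,l}b_{\eta,l}=e^{i(\kappa_\beta+\kappa_\eta)(l-n)}\,b_{\beta,n}b_{\eta,n}+O\big(|l-n|(m^3+\varepsilon m^2)\big),
$$

and the error is summable against the kernel. Extending the convolution to all $l\in\mathbb Z$ costs $O(m^2d_n)$. The Fourier transform of the kernel at $\kappa_\beta+\kappa_\eta$ is $-T_{\beta\eta}+O(\varepsilon)$. This proves (18).

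Inserting (18) and $f_{0,n}=p$ in (2), we obtain for $1\le|j|\le J$

$$
Q_{j,n}=-\frac p2\big(b_{(j,+)}+b_{(j,-)}\big)+\sum_{\nu_\beta+\nu_\eta+\nu_\xi=j\omega}\Big(\frac16-\frac{T_{\beta\eta}}8\Big)b_\beta b_\eta b_\xi+O(m^4+\varepsilon m^3+m^3d_n),\tag{19}
$$

with all amplitudes taken at site $n$.

*Step 3: averaging.* After (19) is inserted, each correction inside the bracket of (17) is a monomial $Y$ in the amplitudes with a coefficient independent of $n$. Let $q$ be the sum of the wavenumbers in $Y$.

If $q\equiv\kappa_\alpha \pmod{2\pi}$, then $Y$ is a multiple of $b_\alpha$ or of some $|b_\beta|^2b_\alpha$, because $\omega$ is not exceptional. These terms add up to $(\varepsilon_\alpha+it_\alpha\chi_{\alpha,n})b_{\alpha,n}$. Here $\chi_{\alpha,n}=O(m^2)$ is *real*, since all coefficients in (19) are real.

The other terms are removed by passing to

$$
\tilde b_\alpha=b_\alpha-\sum_{q\not\equiv\kappa_\alpha}\frac{e^{i\kappa_\alpha}\,Y}{e^{iq}-e^{i\kappa_\alpha}}=b_\alpha+O(m^3+\varepsilon m).
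$$

Indeed, $Y_{n+1}=e^{iq}Y_n+O\big(m(m^2+\varepsilon)^2\big)$ by the bound on $\Delta$. It follows that

$$
\tilde b_{\alpha,n+1}=\tilde b_{\alpha,n}\exp\big(i\kappa_\alpha+\varepsilon_\alpha+it_\alpha\chi_{\alpha,n}\big)+O(m^4+\varepsilon m^2+\varepsilon^2m+m^3d_n).
$$

Since $\chi$ is real and $\varepsilon L\le\Gamma$, any product of consecutive exponential factors is bounded, however large $Lm^2$ is. Also, $\sum_nd_n$ is bounded. The errors therefore add up to $O(m\delta_m)$, and for $0\le n\le L$,

$$
w_{\alpha,n}=w_{\alpha,0}\exp\Big(n(i\kappa_\alpha+\varepsilon_\alpha)+it_\alpha\sum_{l<n}\chi_{\alpha,l}\Big)+O(m\delta_m).\tag{20}
$$

*Step 4: boundary conditions.* For $1\le j\le J$, let $r_j$ be the coefficient (3) evaluated at $j\omega$ and $k_j$. In terms of the wave amplitudes, (10) and (11) read

$$
w_{(j,-),0}=\big(e^{-ik_j}r_j+O(\varepsilon)\big)w_{(j,+),0},\tag{21}
$$

$$
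x_{j,L}=-\frac{ij\omega}{\Omega_j^2}\big(e^{-ik_j/2}w_{(j,+),L}-e^{ik_j/2}w_{(j,-),L}\big).\tag{22}
$$

For $j\ge2$, the condition $x_{j,L}=0$ gives $|w_{(j,+),L}|=|w_{(j,-),L}|$. By (20) and (21), with $\gamma_j=L\varepsilon_{(j,+)}\ge0$,

$$
\big(e^{\gamma_j}-|r_j|e^{-\gamma_j}\big)\,|w_{(j,+),0}|=O(m\delta_m).
$$

The prefactor is bounded below, because $|r_j|<1$ uniformly on $\mathcal K$. All propagating harmonics with $j\ge2$ are thus $O(m\delta_m)$ along the whole chain. The first harmonic is $O(|A|+m\delta_m)$. Hence $m\le C|A|+Cm\delta_m$, which gives $m\le C_1|A|$ for small $\delta_1$.

Write $\chi_n^\pm=\chi_{(1,\pm),n}$ and set

$$
\vartheta=\tan\frac k2\,\sum_{n<L}\big(\chi_n^++\chi_n^-\big).
$$

This depends continuously on $f$. For $j=1$, Eqs. (20)–(22) give

$$
\omega|x_{1,L}|=e^\gamma|A|\Big(\big|1-\rho e^{-i(\Theta+\vartheta)}\big|+O(\delta_m)\Big).
$$

Since $1-\rho$ is bounded below, (14) follows.

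Equations (10) and (21) also give

$$
|x_{1,0}|=\frac{2\cos(k/2)\,|A|}{|S(\omega)+i\sin k|}\,\big(1+O(\varepsilon)\big),
\qquad\text{while}\qquad
1-|r|^2=\frac{4\sin k\,\operatorname{Im}S(\omega)}{|S(\omega)+i\sin k|^2}.
$$

As $\sin k=\omega\cos(k/2)$, the first term of (12) equals the right side of (16). The factors $j\omega\operatorname{Im}S(j\omega)/|S(j\omega)-\Omega_j^2/2|^2$ are bounded uniformly in $j$. The remaining terms of (12) are therefore $O(m^2\delta_m^2)$, which proves (16).

*Step 5: the nonlinear phase.* Among first-harmonic waves of positive frequency, $T=4/\omega^2$ for two equal waves and $T=1$ for two opposite waves.

In (19), the monomial $|b_\alpha|^2b_\alpha$ has three orderings, and one of them carries $T=4/\omega^2$. The monomial containing the intensity of the opposite wave has six orderings, and two of them carry $T=1$. All other orderings carry $T=0$. Using Step 4 for the higher harmonics,

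$$
\chi_n^\pm=\Big(\frac12-\frac1{2\omega^2}\Big)|w_n^\pm|^2+\frac34|w_n^\mp|^2-\frac p2+O(m^2\delta_m).\tag{23}
$$

Let $I=L^{-1}\sum_{n<L}(|w_n^+|^2+|w_n^-|^2)$. By (20) and (21),

$$
I=|A|^2\,\frac{(e^{2\gamma}-1)(1+|r|\rho)}{2\gamma}+O(m^2\delta_m).
$$

To find $p$, note that by (13) the product $w_n^+\overline{w_n^-}$ is multiplied by $e^{2ik}$ at each step, up to an error $O(m^3+\varepsilon m^2)$. Its average over $n$ is therefore $O(m^2\delta_m)$. Since

$$
\mathcal N_{0,n}=-\tfrac12|w_n^++w_n^-|^2+O(m^2\delta_m),
$$

Eq. (8) gives $p=I/2+O(m^2\delta_m)$. Summing (23) over $n$ and both signs yields

$$
\vartheta=L\tan\frac k2\,\Big(\frac12-\frac1{2\omega^2}+\frac34-\frac12\Big)I+O(Lm^2\delta_m),
$$

which is (15). ∎

## V. Existence of the Harvesting States

We prescribe the amplitude at the sensor and treat the drive as an unknown. We use the Leray–Schauder continuation theorem [13] in the following form. Consider a continuous compact map on the product of a closed parameter interval and a closed ball in a Banach space. Suppose it has no fixed points on the boundary sphere, and that its fixed-point degree is nonzero. Then its fixed points contain a connected set that reaches both ends of the interval.

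**Lemma 4.** There is $\delta_2>0$ with the following property. If $0\le Z_1<Z_2$ and $Z_2+LZ_2^3+1/L\le\delta_2$, then (8)–(11) have a connected set of solutions with $\delta_m\le\delta_1$ on which $A$ is real and ranges over $[Z_1,Z_2]$.

*Proof.* Regard $\mathcal N$ and $A=Z$ as data in (8)–(11). The resulting linear problem has a unique solution, as we check harmonic by harmonic.

- The mean force is given by (8).
- The first harmonic is fixed at $n=-1,0$ by $Z$ and (10), and then everywhere by (9).
- For $j>J$, Lemma 2 applies.
- For $2\le j\le J$, a solution of the homogeneous problem receives no power from the actuator. Since $\operatorname{Im}S>0$, energy balance forces $x_{j,0}=0$, and (9) and (10) then force $f_j=0$. This finite linear system is therefore invertible.

Write the solution as $f=Z\psi+\mathcal S\mathcal N$. By (13) with $\mathcal N=0$, the norm of $\psi$ is bounded uniformly in $L$. After enlarging $C_1$, we may assume $\|\psi\|\le C_1$.

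By (9), the $j$th harmonic of $\mathcal N+\mathcal S\mathcal N$ is $-\Omega_j^{-2}$ times a second difference of $f_j$. By Lemma 2 and (10), it is $O(j^{-2}\max_n|\mathcal N_{j,n}|)$ for large $j$. Hence $1+\mathcal S$ is a compact operator on the space of real periodic functions $(h_n(t))_{0\le n<L}$ with finite norm.

Write the strain as $f+\mathcal N(f)=Zy$. The nonlinear problem $f=Z\psi+\mathcal S\mathcal N(f)$ becomes

$$
y=\psi+Z^{-1}(1+\mathcal S)\,\mathcal N\big(F(Zy)\big).\tag{24}
$$

The right side is continuous and compact for $0\le Z\le Z_2$ and $\|y\|\le3C_1$. At $Z=0$ it extends continuously to the constant map $\psi$.

If $\delta_2$ is small, Proposition 3 applies to every fixed point in this ball with $Z>0$. It gives $Z\|y\|\le2\|f\|\le2C_1Z$, so there are no fixed points on the boundary sphere. The degree equals $1$ at $Z=0$, and hence for every $Z\le Z_2$. The continuation theorem on $[Z_1,Z_2]$ completes the proof. ∎

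**Proof of Theorem 1.** Define

$$
A_{\rm res}=\frac{\omega a\,e^{-\gamma}}{2(1-\rho)},\qquad \xi=\frac{|A|^2}{A_{\rm res}^2}.
$$

For a solution of (8)–(11), let $a'=2|x_{1,L}|$ be the drive that sustains it. If $\delta_m\le\delta_1$ and $\xi\le2$, then $\delta_m=O(\delta)$, and Proposition 3 reads

$$
\begin{gathered}
\Big(\frac{a'}a\Big)^2=\xi\Big[1+\mathcal F\sin^2\frac{\Theta+\vartheta}2\Big]\big(1+O(\delta)\big),\\
\vartheta=\Phi\xi+O(\delta La^2),\qquad \frac P{P_{\rm res}}=\xi\big(1+O(\delta)\big).
\end{gathered}\tag{25}
$$

A weakly nonlinear state has $a'=a$. Then (14) gives $\xi\le2$, provided $\delta_1$ was chosen small enough. It follows that $\|f\|\le Ca$, and (25) gives part (a).

For part (b), take the connected set of Lemma 4 on which $\xi$ ranges over $[X_1,X_2]$. By (25), $(a'/a)^2=H(\xi)+O(\delta(1+La^2))$ on this set. The continuous function $a'-a$ therefore has opposite signs at the two ends, and it vanishes at some point. That point is the required state. ∎

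**Proof of Theorem 2.** Since $\sqrt{2/3}\notin\mathcal K$, the ratio $|\Phi|/(La^2)$ is bounded below. Hence there is a number $\eta=C\delta<\frac12$ such that, for $\xi\le2$, the relative errors in (25) are at most $\eta$ and

$$
|\vartheta/\Phi-\xi|\le\eta .
$$

Put $X_1=1-2\pi/|\Phi|-4\eta$ and $X_2=1+2\eta$. Take the connected set of Lemma 4 on which $\xi$ ranges over $[\max(X_1,0),X_2]$. At its upper end,

$$
(a'/a)^2\ge(1+2\eta)(1-\eta)>1 .
$$

We now find a point of the set with $a'<a$. If $X_1\le0$, the zero solution is such a point. Otherwise, choose $\vartheta_*$ with $\Theta+\vartheta_*\in2\pi\mathbb Z$ and

$$
1-3\eta-\frac{2\pi}{|\Phi|}\le\frac{\vartheta_*}\Phi\le1-3\eta .
$$

The continuous function $\vartheta/\Phi$ is at most $X_1+\eta\le\vartheta_*/\Phi$ at the lower end of the set. It exceeds $1$ at the upper end. So $\vartheta=\vartheta_*$ at some point. There the sine in (25) vanishes and $\xi\le1-2\eta$, which gives

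$$
(a'/a)^2\le(1-2\eta)(1+\eta)<1 .
$$

By connectedness, the set contains a solution with $a'=a$. This is a state with $\xi\ge X_1$, and (25) gives the lower bound in (7). The upper bound is Theorem 1(a). ∎

## VI. Conclusions and Future Directions

For the electromechanical chain of [10], we derived an explicit response law with errors controlled uniformly in the number of beads. We used it to prove that nonlinearity closes the gaps between the resonances of a long chain. The widening of single peaks observed in [10] thus becomes coverage of almost the entire pass band, at asymptotically the largest power that a weakly nonlinear state can deliver. The transition occurs at drives of order $N^{-1/2}$, and the half-power gaps are closed once $|\Phi|$ exceeds $4\pi$.

The results have several limits. They concern the existence and power of mirror-symmetric periodic states. We have not shown that these states are stable or that they are reached from rest, and the computations of [10] show that high-amplitude branches can contain unstable segments. The error bounds are asymptotic, and we do not claim that they are small for 21 beads. The exceptional frequencies and the cutoff are excluded, so the law complements the NLS estimate of [10] at the band edge.

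Stability is the most important open question for applications. It would also be useful to treat the neighborhood of $\omega=\sqrt2$, where the standing wave forms a grating that reflects the wave itself. Other sensor positions and drive phases would require applying the recursion (13) on both sides of the sensor.
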